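\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsubsection}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bQl}{\overline{\mathbb Q}_\ell}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\pab}{\pi_1^{\mathrm{ab}}}

\begin{document}

\title[Twist formula for proper families]{On the twist formula for proper families of $\ell$-adic sheaves}
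\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Yang and Zhao on the relative twist formula. The predicted cycle class exists over every regular base whose function field has characteristic zero. In characteristic $p$ it exists after a Frobenius base change, and this base change can always be omitted if and only if the coefficient field has no primitive $p$-th root of unity. The class is not unique.

These results rest on a twist formula for arbitrary proper morphisms over a base which is either normal or defined over a field. In characteristic $p$, the formula comes from a canonical isomorphism which commutes with base change.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When an $\ell$-adic sheaf on a proper variety is twisted by a smooth sheaf, the determinant of its cohomology changes in a way that is governed by a zero-cycle. Yang and Zhao \cite{YZ} conjecture that the same is true in families. We determine when their conjecture holds, and we extend the formula to families with singular fibers and singular bases.

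\subsection{The twist formula over a field}

\subsubsection{}
Let $X$ be a proper scheme over a field $K$ of characteristic $\neq\ell$, and let $\Lambda$ be $\bQl$ or a finite field of characteristic $\ell$. A smooth sheaf $\cL$ of rank 1 on $X$ can be evaluated on a class $c\in\CH_0(X)$. The result $\cL(c)$ is a character of the absolute Galois group of $K$ (see \ref{sub:pairing}). A twist formula for $\cF\in D^b_c(X,\Lambda)$ is an identity
\begin{equation}\label{eq:field}
\det R\Gamma(X_{\bar K},\cF\otimes\cG)\cong \det R\Gamma(X_{\bar K},\cF)^{\otimes\rank\cG}\otimes\det\cG(c)
\end{equation}
which holds with one class $c$ for all smooth sheaves $\cG$. For $X$ smooth and $K$ perfect, the natural candidate for $c$ is the characteristic class $cc(\cF)$. This is the intersection of the characteristic cycle $CC(\cF)$ of T.~Saito \cite{Sai17} with the zero section of $T^*X$. We shall use the following two results.

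\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item {\rm(Umezaki--Yang--Zhao \cite[Theorem 1.5]{UYZ})} If $K$ is finite and $X$ is smooth and projective, then \eqref{eq:field} holds with $c=cc(\cF)$.
\item {\rm(Guignard \cite[Theorem 1.6]{Gui})} If $K$ is perfect of positive characteristic, then \eqref{eq:field} holds for some $c\in\CH_0(X)$.
\end{enumerate}
\end{theorem}

Part (1) is a form of a conjecture of Kato and T.~Saito \cite{KS08}. Guignard also points out that, for $X$ smooth and projective, his cycle and $cc(\cF)$ pair in the same way with sheaves of rank 1. Earlier formulas are due to S.~Saito \cite{SS84} for the constant sheaf, and to T.~Saito \cite{Sai93,Sai94} for tame sheaves defined over rings of finite type over $\mathbb Z$. Takeuchi \cite{Tak} obtains a product formula modulo roots of unity over perfections of finitely generated fields.

\subsection{Yang-Zhao's conjecture}

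\subsubsection{}\label{sub:conj}
Let $S$ be a connected regular Noetherian scheme over $\mathbb Z[1/\ell]$, and let $f\colon X\to S$ be smooth and proper of pure relative dimension $n$. A pairing $\CH^n(X)\times\pab(S)\to\pab(X)$ is constructed in \cite[Proposition 1]{Sai94}. It attaches to a class $z\in\CH^n(X)$ and a smooth sheaf $\cG$ on $X$ a smooth sheaf $\det\cG(z)$ of rank 1 on $S$.

Let $\cF\in D^b_c(X,\Lambda)$ be universally locally acyclic (ULA) over $S$. We call $z$ a \emph{twisting class} for $\cF$ if
\begin{equation}\label{eq:conj}
\det Rf_*(\cF\otimes\cG)\cong(\det Rf_*\cF)^{\otimes\rank\cG}\otimes\det\cG(z)
\end{equation}
for every smooth sheaf $\cG$ on $X$. According to \cite[Conjecture 2.1.4]{YZ}, a twisting class should exist and be unique. Existence is proved in \cite[Theorem 2.4.4]{YZ} when $S$ is smooth over a finite field and $f$ is projective and properly transversal to the singular support $SS(\cF)$. The general answer is as follows.

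\begin{theorem}\label{thm:conj}
In the situation of \ref{sub:conj}, let $K$ be the function field of $S$.
\begin{enumerate}
\item If $K$ is perfect, for instance of characteristic $0$, then $\cF$ has a twisting class. If moreover $X_K$ is projective, then every class which restricts to $cc(\cF|_{X_K})$ is a twisting class.
\item If $K$ has characteristic $p>0$, then $\cF$ has a twisting class after base change by a sufficiently high power of the absolute Frobenius of $S$. If $\Lambda$ has no primitive $p$-th root of unity, no base change is needed.
\item Let $p\neq\ell$ be a prime such that $\Lambda$ has a primitive $p$-th root of unity. Then there is an example, with $S=\mathbb G_{m,\mathbb F_p}$ and $f$ projective, in which $\cF$ has no twisting class.
\item A twisting class need not be unique, even under the assumptions of \cite[Theorem 2.4.4]{YZ}.
\end{enumerate}
\end{theorem}

Part (1) includes all regular bases of mixed characteristic, and the sheaves need not be defined over a ring of finite type over $\mathbb Z$. The power of Frobenius in (2) cannot be bounded in terms of $n$ (Example \ref{ex:elliptic}). We also remove the finiteness of the ground field and the word ``properly'' from \cite[Theorem 2.4.4]{YZ}, keeping the class used there.

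\begin{corollary}\label{cor:trans}
Let $S$ be smooth and connected over a perfect field of characteristic $p>0$. Let $f\colon X\to S$ be smooth, projective and $SS(\cF)$-transversal. Then the relative characteristic class $cc_{X/S}(\cF)$ of \cite[Definition 2.4.3]{YZ} is a twisting class for $\cF$.
\end{corollary}

\subsection{Singular fibers and singular bases}

\subsubsection{}
The class $z$ enters \eqref{eq:conj} only through the homomorphism $\pab(S)\to\pab(X)$ which it defines. For this homomorphism, existence and uniqueness both hold, without smoothness of $f$ or regularity of $S$. From now on we also allow $\Lambda$ to be a finite local ring of residue characteristic $\ell$.

\begin{theorem}[Relative twist formula]\label{thm:main}
Let $S$ be a connected Noetherian scheme over $\mathbb Z[1/\ell]$. Assume that $S$ is normal or that $S$ is a scheme over a field. Let $f\colon X\to S$ be proper and let $\cF$ be ULA over $S$. Then there is a unique continuous homomorphism $\rho_\cF\colon\pab(S)\to\pab(X)$ such that
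\begin{equation}\label{eq:main}
\det Rf_*(\cF\otimes\cG)\cong(\det Rf_*\cF)^{\otimes\rank\cG}\otimes(\det\cG\circ\rho_\cF)
\end{equation}
for every smooth sheaf $\cG$ on $X$. Here, if $\Lambda$ is finite, $\cG$ may have coefficients in any finite $\Lambda$-algebra.

The homomorphism $\rho_\cF$ is additive in $\cF$. It is compatible with proper push-forward and with base change between bases as above.
\end{theorem}

Over a perfect field, $\rho_\cF$ is given by a zero-cycle (Proposition \ref{prop:cycle}). Two questions are left open. We do not treat non-normal bases of mixed characteristic. For smooth proper fibers which are not projective, we prove that the zero-cycle exists, but we do not identify it with $cc(\cF)$.

\subsubsection{}
On a singular base such as a nodal curve, a non-trivial smooth sheaf of rank 1 can be trivial at every point. So Theorem \ref{thm:main} cannot be checked on fibers, and the Chebotarev argument of \cite{YZ} does not apply. The main step is to prove a functorial statement (Theorem \ref{thm:can}). It says that over any Noetherian $\mathbb F_p$-scheme, for $\cG$ and $\cG'$ of equal rank, an isomorphism $\det\cG\cong\det\cG'$ induces a \emph{canonical} isomorphism
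\[
\det Rf_*(\cF\otimes\cG)\cong\det Rf_*(\cF\otimes\cG').
\]
This holds with finite local rings as coefficients. That is what allows us to reach arbitrary $\ell$-adic sheaves in characteristic $0$.

\subsubsection{}
The construction deforms $\cF$ by an Artin--Schreier sheaf $\cL(t\varphi)$ and lets $t$ tend to $\infty$, where the dimension of the support drops. This deformation is due to Laumon \cite{Lau87}. The ideas of iterating it and of comparing two functions $\varphi$ through a family of functions are taken from Abe \cite{Abe}, who uses them to construct characteristic cycles with $p$ inverted. Guignard \cite{Gui} also argues by induction on the dimension, with local factors that depend on choices. Our task is to show that the isomorphism is independent of all choices and commutes with specialization. Both facts follow from Proposition \ref{prop:key}.

Section \ref{sec:can} contains this construction. In Section \ref{sec:twist} we deduce the results stated above.

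\subsection*{Notation and Conventions}
\begin{enumerate}
\item Rings are commutative and schemes are over $\mathbb Z[1/\ell]$. Geometric points are spectra of algebraically closed fields. Functors on sheaves are derived.
\item For finite $\Lambda$, we write $D(X)$ for the stable $\infty$-category of constructible complexes of finite Tor-dimension. For $X$ of finite type over a field, $D_d(X)\subseteq D(X)$ consists of the complexes whose support has dimension $\le d$.
\item A \emph{smooth sheaf} is a locally constant sheaf of free modules of constant finite rank. A smooth $\bQl$-sheaf is one which has a smooth model over the ring of integers $\cO$ of a finite extension of $\mathbb Q_\ell$.
\item A $\bQl$-complex is called ULA if it has a ULA model over some $\cO$. Over a normal base this agrees with the intrinsic notion (see \cite{HS}, after Proposition 1.8). The invariants $SS$, $CC$ and $cc$ are those of the reduction modulo the maximal ideal, of $\cF$ if $\Lambda$ is finite and of a model if $\Lambda=\bQl$.
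\item The group $\pab(X)$ is the product of the abelianized fundamental groups of the connected components of $X$. We identify its characters with isomorphism classes of smooth sheaves of rank 1.
\item Statements in \cite{Gui,HS,HY,UYZ,YZ} are numbered as in the arXiv versions.
\end{enumerate}

\section{Determinant of cohomology in characteristic $p$}\label{sec:can}

In this section, all schemes are over $\mathbb F_p$ and $\Lambda$ is a finite local ring of residue characteristic $\ell\ne p$. We assume that there is a character $\mathbb F_p\to\Lambda^\times$ which is non-trivial modulo the maximal ideal, and we fix one. For a function $g$, let $\cL(g)$ be the sheaf of rank 1 defined by this character and the equation $y^p-y=g$.

\subsection{Nearby cycles and specialization}

\subsubsection{}\label{sub:nearby}
Let $W$ be a valuation ring with algebraically closed fraction field $\Omega$. Let $X$ be separated and of finite presentation over $W$, and let $\iota\colon X_\Omega\to X$ be the inclusion. By \cite[Theorem 1.7]{HS}, the functor $\iota_*$ is an equivalence from $D(X_\Omega)$ to the category of ULA complexes on $X$, with inverse $\iota^*$.

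We write $\Psi_WH$ for the restriction of $\iota_*H$ to the closed fiber. The functor $\Psi_W$ is exact. It commutes with proper push-forward, with restriction to open subschemes and with faithfully flat extensions of $W$. It preserves $D_d$, because $\iota_*H$ is supported on the closure of the support of $H$. In particular, if one geometric fiber of a ULA complex lies in $D_d$, so do the fibers at all specializations of that point.

We also use that ULA complexes and their morphisms over a limit of quasi-compact and quasi-separated bases, with affine transition maps, descend to a finite level \cite[Proposition 1.8]{HS}. The next lemma is a known consequence of these facts (cf. \cite[\S4]{HS}).

\begin{lemma}\label{lem:ext}
Let $B$ be an integral Noetherian scheme, $\Omega$ an algebraic closure of its function field, and $Y$ a separated $B$-scheme of finite type. Consider alterations $T\to B$ with function field contained in $\Omega$.
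\begin{enumerate}
\item Every $H\in D(Y_\Omega)$ extends to a ULA complex on $Y_T$ for some $T$.
\item If $\cH,\cH'\in D(Y)$ are ULA, every isomorphism $\cH_\Omega\cong\cH'_\Omega$ extends to $Y_T$ for some $T$ finite over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T^+$ be the normalization of $T$ in $\Omega$ and let $\iota\colon Y_\Omega\to Y_{T^+}$ be the inclusion. The local rings of $T^+$ are strictly henselian with fraction field $\Omega$. By the definition of local acyclicity, we therefore have $\cH=\iota_*\iota^*\cH$ for every ULA complex $\cH$ over an open subscheme of $T^+$. Since $T^+$ is the limit of finite covers of $T$, this gives (2).

For (1), the complex $H$ extends over each valuation ring of $\Omega$ with a center on $B$. Hence it extends over a neighborhood of the center on some alteration. The Riemann--Zariski space is quasi-compact, so there is one alteration $T$ on which $H$ extends Zariski locally. Then $\iota_*H$ is constructible and ULA over $T^+$, and it descends to a finite cover of $T$.
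\end{proof}

\subsubsection{}
For a finite \'etale $W$-scheme $I$, we write $\spe_W$ for the specialization bijection from the generic fiber of $I$ to its closed fiber. A \emph{standard trait} is the spectrum of $V=k[[\pi]]$ with $k$ algebraically closed. In this case we write $K$ for the fraction field of $V$. We write $\spe$ and $\Psi$ for the operations attached to the normalization of $V$ in $\bar K$.

\begin{lemma}\label{lem:section}
Let $I\to S$ be a finite \'etale morphism of Noetherian schemes. Suppose given an element $e_s\in I_s$ for each geometric point $s$ of $S$. Assume that these elements are compatible with morphisms of geometric points over $S$, and with $\spe$ for every standard trait over $S$. Then they are the values of a unique section of $I$.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq I$ be the set of images of the $e_s$. By the first compatibility, $e_s$ is the only point of $I_s$ with image in $\Sigma$. Every specialization of points of $I$ is realized by a map from a standard trait to $I$. By the second compatibility, the generic point of this trait maps into $\Sigma$ if and only if the closed point does. Hence $\Sigma$ is a union of connected components of $I$, and it has degree 1 over $S$.
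\end{proof}

\subsection{The canonical isomorphism}

\subsubsection{}
A \emph{datum} over $S$ consists of a proper morphism $f\colon X\to S$ of finite presentation, two smooth sheaves $\cG,\cG'$ on $X$ of the same rank $r\ge1$, and an isomorphism $\tau\colon\det\cG\to\det\cG'$. For $\cF\in D(X)$ which is ULA over $S$, we put
\[
I(\cF)=\underline{\mathrm{Isom}}\bigl(\det f_*(\cF\otimes\cG),\ \det f_*(\cF\otimes\cG')\bigr).
\]
This is a $\Lambda^\times$-torsor on $S$, and its formation commutes with base change. If $h\colon X'\to X$ is proper and $X'$ carries the pulled-back datum, then $I(h_*\cF')=I(\cF')$ by the projection formula.

A cofiber sequence $\cF'\to\cF\to\cF''$ defines a product $I(\cF')\times I(\cF'')\to I(\cF)$ (see \cite{KM} and \cite[\S12]{BS}). These products are associative and compatible with $3\times3$ diagrams of cofiber sequences. No signs occur, because $f_*(\cF\otimes\cG)$ and $f_*(\cF\otimes\cG')$ have the same rank by a theorem of Deligne \cite{Ill81}.

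\begin{theorem}\label{thm:can}
There is a unique way to attach a section $\theta(\cF)$ of $I(\cF)$ to each datum over a Noetherian $\mathbb F_p$-scheme $S$ and each ULA complex $\cF$, compatibly with isomorphisms, such that the following conditions hold.
\begin{itemize}
\item[(T0)] If $X=S$ and $\tau=\det u$ for an isomorphism $u\colon\cG\to\cG'$, then $\theta(\cF)=\det(1\otimes u)$.
\item[(T1)] For a cofiber sequence $\cF'\to\cF\to\cF''$, we have $\theta(\cF)=\theta(\cF')\cdot\theta(\cF'')$.
\item[(T2)] For a proper morphism $h\colon X'\to X$, we have $\theta(h_*\cF')=\theta(\cF')$.
\item[(T3)] The formation of $\theta(\cF)$ commutes with base change.
\end{itemize}
\end{theorem}

\subsubsection{}\label{sub:induction}
Let $(P_d)$ be the theorem restricted to complexes whose geometric fibers lie in $D_d$. We prove $(P_d)$ by induction on $d$.

Note that $(P_d)$ implies
\begin{equation}\label{eq:sp}
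\spe_W\,\theta(H)=\theta(\Psi_WH)\qquad\text{for }H\in D_d(X_\Omega),
\end{equation}
for every datum over a valuation ring $W$ as in \ref{sub:nearby}. Indeed, the datum and the ULA extension of $H$ descend to a finitely generated subring of $W$. Over this subring all geometric fibers lie in $D_d$, and (T3) applies.

Conversely, by Lemma \ref{lem:section}, existence in $(P_d)$ reduces to two tasks. The first is to construct $\theta$ over algebraically closed fields, satisfying (T0)--(T2) and compatible with field extensions. The second is to prove \eqref{eq:sp} for data over standard traits.

\subsubsection{}
We begin with $d=0$. Over an algebraically closed field, an object of $D_0(X)$ is a direct sum of perfect complexes $M_x$ placed at closed points $x$. Choose isomorphisms $u_x\colon\cG_x\to\cG'_x$ with determinant $\tau_x$. Then (T0)--(T2) force
\[
\theta=\bigotimes_x\det(1_{M_x}\otimes u_x).
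\]
This does not depend on the $u_x$, since $\det(1_M\otimes g)=(\det g)^{\rank M}$ for $g\in\mathrm{GL}_r(\Lambda)$. It satisfies (T0)--(T2) and commutes with field extensions. For \eqref{eq:sp}, observe that an $\Omega$-point $x$ of $X$ extends to a $W$-point, along which $u_x$ extends. This proves $(P_0)$.

In the rest of this section, we fix $d\ge1$ and assume $(P_{d-1})$.

\subsection{Artin-Schreier deformation}

\subsubsection{}
Consider a datum over an algebraically closed field $k$, with $\dim X\le d$. We say that an open subscheme $j\colon U\to X$ is \emph{large} if its complement $i\colon Z\to X$ has dimension $<d$. In this case, multiplication by $\theta(i_*i^*\cF)$ is a bijection $I(j_!j^*\cF)\to I(\cF)$. Thus an isomorphism $\alpha\colon\cF|_U\to\cF'|_U$ induces an isomorphism of torsors
\[
[\alpha]\colon I(\cF)\cong I(j_!j^*\cF)\cong I(j_!j^*\cF')\cong I(\cF').
\]

\begin{lemma}\label{lem:generic}
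\leavevmode
\begin{enumerate}
\item If $\alpha$ is the restriction of a morphism $\beta\colon\cF\to\cF'$, then $[\alpha](e)=e\cdot\theta(\mathrm{Cone}\,\beta)$. In particular, an automorphism of $\cF$ which is the identity on $U$ acts trivially on $I(\cF)$.
\item The map $[\alpha]$ is compatible with composition, cofiber sequences, field extensions and shrinking of $U$.
\item Suppose that the datum is pulled back by a proper morphism $h\colon X\to Y$, and that the supports of $\cF$ and $\cF'$ have images of dimension $<d$ in $Y$. Then $[\alpha]\theta(h_*\cF)=\theta(h_*\cF')$.
\item Consider a datum over a base $S$, with fibers of dimension $\le d$. Let $U\subseteq X$ be open and large in each geometric fiber. Let $\alpha$ be an isomorphism over $U$ between two ULA complexes. If $S=\Spec W$ as in \ref{sub:nearby}, the maps $[\alpha]$ on the fibers commute with $\spe_W$. If $S$ is Noetherian, they come from an isomorphism of torsors over $S$.
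\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the cofiber sequence $j_!j^*\to\mathrm{id}\to i_*i^*$ to $\cF\to\cF'\to\mathrm{Cone}\,\beta$, and use (T1) on $Z$. The same kind of $3\times3$ diagram gives the compatibility with cofiber sequences. The compatibilities with composition and field extensions are clear.

Every $\alpha$ is obtained from two morphisms $\cF\leftarrow j_!j^*\cF\to\cF'$ which are isomorphisms on $U$. So we may use the formula in (1) for the remaining claims. This formula does not involve $U$, which completes (2). Together with (T1) and (T2) in dimension $<d$, it gives (3). Applying it on the generic fiber, together with \eqref{eq:sp} for $\mathrm{Cone}\,\beta$, we get the first claim of (4). The second claim then follows from Lemma \ref{lem:section}.
\end{proof}

\begin{definition}
A \emph{phase} on $X$ is a pair $(U,\varphi)$, where $j\colon U\to X$ is a large open subscheme and $\varphi\in\Gamma(U,\cO_U)$ is non-constant on each irreducible component of dimension $d$. For $\cF\in D(X)$, we put
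\[
\cF^\varphi=j_!\bigl(\cF|_U\otimes\cL(t\varphi)\bigr)\in D(X_{k(t)}).
\]
\end{definition}

Phases exist because $d\ge1$.

\begin{lemma}\label{lem:vanish}
Let $R=k$ or $R=k[[\pi]]$, with fraction field $K$. Let $X$ be proper over $R$ with $\dim X_k\le d$. Let $\varphi$ be a function on an open subscheme $j\colon U\to X$ which induces a phase on $X_k$. Let $W$ be a valuation ring of $\Omega=\overline{K(t)}$ dominating $R$. Assume that $t\notin W$ and that $W\cap K(t)$ is stable under $t\mapsto ct$ for all $c\in k^\times$. Then, for every $\cF\in D(X_K)$, the complex $\Psi_W\,j_!(\cF|_U\otimes\cL(t\varphi))$ lies in $D_{d-1}$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $W$, and let $\xi$ be the generic point of a $d$-dimensional component of $X_\kappa$. We show that the stalk at $\xi$ vanishes.

Near the image $\xi_0\in X_k$ of $\xi$, choose functions $x_1=\varphi,x_2,\dots,x_d$ on $X$ which give a transcendence basis of $k(\xi_0)$ over $k$. They define a map to $\mathbb A^d_W$ which is quasi-finite at $\xi$ and sends $\xi$ to the generic point of $\mathbb A^d_\kappa$. The strict henselization of $\mathbb A^d_W$ at that point is a valuation ring. Its residue field is $\kappa(x_1,\dots,x_d)^{\rm sep}$, and its value group is that of $W$, which is divisible. Hence the absolute Galois group $P$ of its fraction field $M$ is a pro-$p$ group.

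The generic fiber of the strict henselization of $X_W$ at $\xi$ is finite over $M$. Let $N$ be the direct image of $\cF$ from this scheme to $\Spec M$. For $c\in k^\times$, the stalk of $\Psi_W\,j_!(\cF|_U\otimes\cL(ct\varphi))$ at $\xi$ has cohomology groups
\begin{equation}\label{eq:stalk}
\bigl(H^q(N)\otimes\cL(ctx_1)\bigr)^P .
\end{equation}
By assumption, $t\mapsto ct$ extends to an $R$-automorphism of $W$. The induced automorphism of $X_W$ fixes $\xi$, since $\xi$ is the only generic point of $X_\kappa$ above $\xi_0$. So if \eqref{eq:stalk} is non-zero for $c=1$, it is non-zero for all $c\in k^\times$. In that case the reduction of $\cL(-ctx_1)$ modulo the maximal ideal of $\Lambda$ is a Jordan--H\"older factor of the finite $P$-module $H^q(N)$, for every $c$.

This is impossible, because these infinitely many characters are pairwise distinct. Indeed, suppose that $y^p-y=bx_1$ with $y\in M$ and $b=(c-c')t\notin W$. Then $y/b^{1/p}$ is a unit whose residue class is a $p$-th root of $x_1$. But $x_1$ is not a $p$-th power in $\kappa(x_1,\dots,x_d)^{\rm sep}$.
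\end{proof}

\subsubsection{}
We return to a datum over $k$ with a phase $(U,\varphi)$. For $v\in\mathbb P^1(k)$, choose a valuation ring of $\overline{k(t)}$ above $v$, and write $\Psi_v$ and $\spe_v$ for the associated operations. By Lemma \ref{lem:vanish}, we have $\Psi_\infty\cF^\varphi\in D_{d-1}(X)$. The complex $\cF|_U\otimes\cL(t\varphi)$ on $U\times\mathbb A^1$ is ULA over $\mathbb A^1$ by \cite[Th.~finitude, 2.16]{SGA4h}. So for $v\neq\infty$ we have a canonical isomorphism
\[
\alpha_v\colon(\Psi_v\cF^\varphi)|_U\xrightarrow{\ \sim\ }\cF|_U\otimes\cL(v\varphi).
\]

\begin{lemma}\label{lem:constant}
The torsor $I(\cF^\varphi)$ on $\Spec k(t)$ is trivial.
\end{lemma}

\begin{proof}
The inertia group at $v$ acts on $\Psi_v\cF^\varphi$ by automorphisms, and the bijection $\spe_v$ is equivariant. For $v=\infty$, these automorphisms fix $\theta(\Psi_\infty\cF^\varphi)$, so they act trivially on the torsor. For $v\ne\infty$, they are the identity on $U$, so they act trivially by Lemma \ref{lem:generic}(1). Thus the torsor is unramified on $\mathbb P^1_k$, which is simply connected.
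\end{proof}

\begin{definition}\label{def:theta}
Let $e(\cF;\varphi)\in I(\cF^\varphi)$ be the element such that $\spe_\infty e(\cF;\varphi)=\theta(\Psi_\infty\cF^\varphi)$. We define
\[
\theta(\cF;\varphi)=[\alpha_0]\bigl(\spe_0\,e(\cF;\varphi)\bigr)\in I(\cF).
\]
\end{definition}

By Lemma \ref{lem:constant}, these elements do not depend on the valuation rings chosen above $0$ and $\infty$. They commute with extensions of $k$. They do not change when $U$ is shrunk, by Lemma \ref{lem:generic}(2)--(4), where (3) is used with $h=\mathrm{id}$.

\subsection{Compatibility with specialization}

\begin{proposition}\label{prop:key}
Consider a datum over a standard trait $\Spec V$, with fibers of dimension $\le d$. Let $\varphi$ be a function on an open subscheme $j\colon U\to X$ which induces a phase on $X_{\bar K}$ and on $X_k$. If $\cF\in D(X)$ is ULA over $V$, then
\[
\spe\,\theta(\cF_{\bar K};\varphi)=\theta(\cF_k;\varphi).
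\]
\end{proposition}

\begin{proof}
The torsor $I(\cF)$ is constant. Let $\vartheta$ be its section with value $\theta(\cF_{\bar K};\varphi)$ on the geometric generic point. We compute its value on the closed point in four steps.

\smallskip
\emph{Step 1: a model of the deformation.}
Put $H=j_!(\cF|_U\otimes\cL(t\varphi))\in D(X_{K(t)})$. By Lemma \ref{lem:constant}, the torsor $I(H)$ becomes trivial over $\bar K(t)$. After a finite extension of $V$, we may assume that $e=e(\cF_{\bar K};\varphi)$ is defined over $K(t)$.

By Lemma \ref{lem:ext}, there are an alteration $T\to\mathbb P^1_V$ and a ULA extension $\cH$ of $H$ to $X_T$, such that the identity of the generic fiber extends to an isomorphism
\[
\alpha\colon\cH|_{U\times T^\circ}\xrightarrow{\ \sim\ }\cF|_U\otimes\cL(t\varphi).
\]
Here $T^\circ$ is the inverse image of $\mathbb A^1_V$. By flattening, $T$ becomes finite over a modification of $\mathbb P^1_V$. Every modification of a regular surface is dominated by a sequence of blow-ups at closed points. So we may assume that $T$ is normal and finite over a surface $B$ which is obtained from $\mathbb P^1_V$ by such blow-ups. Since $T$ is normal, $e$ extends to a section of $I(\cH)$ over $T$.

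Since $B$ is normal and $T$ is integral, the finite map $T\to B$ is universally open. Hence, for a connected closed subset $D\subseteq B$, every connected component of its inverse image maps onto $D$. Likewise, every irreducible component of the inverse image dominates an irreducible component of $D$.

\smallskip
\emph{Step 2: the locus $t=0$.}
Let $T_0\subseteq T$ be the inverse image of the zero section of $\mathbb P^1_V$. By Lemma \ref{lem:generic}(4), $[\alpha]e$ is a section of $I(\cF)$ over $T_0$. By Definition \ref{def:theta}, it equals $\vartheta$ at the points above $\Spec K$. The inverse image of the zero section in $B$ is connected, so every connected component of $T_0$ contains such a point. Therefore
\begin{equation}\label{eq:zero}
[\alpha]e=\vartheta\quad\text{on }T_0.
\end{equation}

\smallskip
\emph{Step 3: the locus $t=\infty$.}
Let $D_0\subseteq B$ be the strict transform of $\mathbb P^1_k$. There is a chain of irreducible curves $D_0,D_1,\dots,D_{m+1}$ in $B$, with $m\ge0$, having the following properties.
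\begin{itemize}
\item The curve $D_{m+1}$ is the strict transform of the section $\infty$.
\item Consecutive curves meet transversally at a point above $\infty\in\mathbb P^1_k$.
\item The curves $D_1,\dots,D_m$ lie above $\infty\in\mathbb P^1_k$, and their valuation rings are stable under $t\mapsto ct$ for all $c\in k^\times$.
\end{itemize}
This is seen by induction on the number of blow-ups. A blow-up at a node of the chain inserts one curve. A blow-up elsewhere does not change the local rings at the nodes. Blow-ups at successive nodes are equivariant for $k^\times$, which gives the last property.

Let $T_\infty\subseteq T$ be the inverse image of the connected set $D_1\cup\dots\cup D_{m+1}$. The geometric fibers of $\cH$ at the generic points of $T_\infty$ have support of dimension $<d$. This follows from Lemma \ref{lem:vanish}, applied with $R=V$ above $D_1,\dots,D_m$ and with ground field $\bar K$ above $D_{m+1}$. By \ref{sub:nearby}, the same holds at every point of $T_\infty$.

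Thus $(P_{d-1})$ provides a section $\theta(\cH|_{T_\infty})$. By the definition of $e$, this section agrees with $e$ above the generic point of $D_{m+1}$. Every connected component of $T_\infty$ contains such a point. Therefore
\begin{equation}\label{eq:infty}
e=\theta(\cH|_{T_\infty})\quad\text{on }T_\infty.
\end{equation}

\smallskip
\emph{Step 4: the closed fiber.}
Choose an irreducible curve $C\subseteq T$ above $D_0\cong\mathbb P^1_k$, and points $y_0,y_\infty\in C$ above $0,\infty$. Then $y_0\in T_0$ and $y_\infty\in T_\infty$. Choose valuation rings of $\overline{k(C)}=\overline{k(t)}$ centered at these two points, and use them in Definition \ref{def:theta} for $\cF_k$.

Over $U$, the isomorphism $\alpha$ identifies the fiber of $\cH$ at the geometric generic point of $C$ with $\cF_k^\varphi$. Let $e'\in I(\cF_k^\varphi)$ be the image of $e$ under the resulting bijection. Both $\cH_{y_\infty}$ and $\Psi_\infty\cF_k^\varphi$ have support of dimension $<d$. By \eqref{eq:infty} and Lemma \ref{lem:generic}(3),(4), we get $\spe_\infty e'=\theta(\Psi_\infty\cF_k^\varphi)$. This means that $e'=e(\cF_k;\varphi)$. Applying Lemma \ref{lem:generic}(4) at $y_0$, we obtain
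\[
\theta(\cF_k;\varphi)=[\alpha_0](\spe_0e')=[\alpha]e(y_0).
\]
By \eqref{eq:zero}, the right hand side is the value of $\vartheta$ on the closed point.
\end{proof}

\begin{corollary}\label{cor:indep}
Over an algebraically closed field $k$, the element $\theta(\cF;\varphi)$ does not depend on the phase.
\end{corollary}

\begin{proof}
Let $\varphi_0$ and $\varphi_1$ be two phases. We may assume that they are defined on the same $U$. The function $\varphi=(1-u)\varphi_0+u\varphi_1$ is a phase over $\overline{k(u)}$, because it is one at $u=0$. It defines an element of $I(\cF_{\overline{k(u)}})=I(\cF)$. Apply Proposition \ref{prop:key} to the constant families over $k[[u]]$ and $k[[u-1]]$, for which $\spe$ is the identity of $I(\cF)$. It shows that this element equals both $\theta(\cF;\varphi_0)$ and $\theta(\cF;\varphi_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:can}}

\subsubsection{}
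We first work over an algebraically closed field, with schemes of dimension $\le d$. Put $\theta_d(\cF)=\theta(\cF;\varphi)$ for any phase. The functors in Definition \ref{def:theta} are exact. So $\theta_d$ satisfies (T1), by $(P_{d-1})$ and Lemma \ref{lem:generic}(2).

For (T2), let $h\colon X'\to X$ be proper and let $\cF'\in D(X')$. We consider two special cases.

(i) Suppose that every $d$-dimensional component of $X'$ has $d$-dimensional image. Then a phase $\varphi$ on $X$ pulls back to a phase on $X'$, and $h_*(\cF'^{\,\varphi\circ h})=(h_*\cF')^\varphi$. Nearby cycles commute with $h_*$. By (T2) in dimension $<d$, we get $\theta_d(\cF')=\theta_d(h_*\cF')$.

(ii) Suppose that the support of $\cF'$ has image of dimension $<d$. Choose a phase $\varphi$ on $X'$ and put $H=\cF'^{\,\varphi}$. By $(P_{d-1})$ and \eqref{eq:sp}, we have
\[
\spe_\infty\theta(h_*H)=\theta(h_*\Psi_\infty H)=\theta(\Psi_\infty H).
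\]
Hence $e(\cF';\varphi)=\theta(h_*H)$. By \eqref{eq:sp} and Lemma \ref{lem:generic}(3), it follows that $\theta_d(\cF')=[\alpha_0]\theta(h_*\Psi_0H)=\theta(h_*\cF')$.

Taking $h=\mathrm{id}$ in (ii), we see that $\theta_d$ extends $\theta$. In particular (T0) holds, and we drop the index $d$. For general $h$, we use (T1) and case (i) for closed immersions to reduce to irreducible $X'$. Then (i) or (ii) applies. This proves (T2).

For $X$ of any dimension and $\cF\in D_d(X)$, we now define $\theta(\cF)$ on a closed subscheme of dimension $\le d$ containing the support of $\cF$. This is well defined by (i). It satisfies (T0)--(T2) and commutes with field extensions.

\subsubsection{}
Next we prove \eqref{eq:sp} for a datum over a standard trait and $H\in D_d(X_{\bar K})$. The ratio of the two sides is multiplicative in cofiber sequences, invariant under proper push-forward, and trivial on $D_{d-1}$. We are free to replace $V$ by a finite extension.

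Replace $X$ by the closure of the support of $H$. By Chow's lemma, there is a proper birational map $h\colon X'\to X$ with $X'$ flat and projective over $V$. The cone of $H\to h_*h^*H$ lies in $D_{d-1}$. So we may assume that $X$ is flat and projective with fibers of dimension $\le d$. By \ref{sub:nearby}, we may also assume that $H$ extends to a ULA complex on $X$.

Choose an affine open subscheme $U\subseteq X$ containing the generic points of both fibers. Choose a phase on $X_k$ defined on $U_k$ and lift it to a function $\varphi$ on $U$. We claim that $\varphi$ is also a phase on $X_{\bar K}$. Otherwise, on some irreducible component $Z$ of $X$ of relative dimension $d$, the function $\varphi$ would be a root of a primitive polynomial over $V$. It would then be constant on each component of $Z_k$, which is non-empty of pure dimension $d$. This proves the claim, and \eqref{eq:sp} follows from Proposition \ref{prop:key}.

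By \ref{sub:induction}, the existence part of $(P_d)$ is proved. Any rule as in $(P_d)$ satisfies \eqref{eq:sp}, and it is preserved by the maps $[\alpha]$ because of (T1). So it is given by Definition \ref{def:theta} on all geometric fibers. This proves uniqueness and completes the proof of Theorem \ref{thm:can}.\qed

\section{Relative twist formula}\label{sec:twist}

\subsection{The reciprocity map of a sheaf}

\begin{proposition}\label{prop:det}
Let $S$ and $f\colon X\to S$ be as in Theorem \ref{thm:main}. Let $R$ be a finite ring in which $\ell$ is nilpotent, and let $\cF$ be a ULA complex of $R$-modules. Let $\cG$ and $\cG'$ be smooth sheaves of $R$-modules of the same rank, with $\det\cG\cong\det\cG'$. Then
\[
\det Rf_*(\cF\otimes\cG)\cong\det Rf_*(\cF\otimes\cG').
\]
\end{proposition}

\begin{proof}
Let $\delta\in H^1(S,R^\times)$ be the ratio of the two characters. Its formation commutes with base change.

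Suppose that $S$ is over $\mathbb F_p$. The ring $R$ embeds in $R[x]/(1+x+\dots+x^{p-1})$. Each local factor of this ring satisfies the assumption of Section \ref{sec:can}. So $\delta$ is trivial by Theorem \ref{thm:can}.

Suppose that $S$ is over $\mathbb Q$. By Noetherian approximation and \cite[Proposition 1.8]{HS}, all the objects come from a scheme $S_0$ of finite type over $\mathbb Z[1/N]$, for some $N$. It suffices to show that $\delta\in H^1(S_0,R^\times)$ is trivial after enlarging $N$. We may assume that $S_0$ is reduced with connected generic fiber. After enlarging $N$, there are a number field $E$ and a morphism $b\colon S_0\to B=\Spec\cO_E[1/N]$ with geometrically connected fibers. By generic base change \cite[Th.~finitude, 1.9]{SGA4h}, we may also assume that the direct images of the constant sheaf $R^\times$ under $b$ in degrees $0$ and $1$ are locally constant and commute with base change.

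By the first case, $\delta$ is trivial on every closed fiber of $b$. So its image in $H^0(B,R^1b_*R^\times)$ is trivial, and $\delta$ comes from a class in $H^1(B,R^\times)$. This class is trivial at every closed point, because the fibers of $b$ are geometrically connected. It is therefore trivial by the Chebotarev density theorem.

Finally, suppose that $S$ is normal, with generic point $\eta$. Then $\pi_1(\eta)\to\pi_1(S)$ is surjective, and we apply the previous cases to $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $\Lambda$ is finite. For a finite $\Lambda$-algebra $R$ and a smooth sheaf $\cG$ of $R$-modules of rank $r\ge1$, consider the character
\[
\lambda(\cG)=\det Rf_*(\cF\otimes\cG)\cdot(\det Rf_*\cF)^{-r}\colon\ \pab(S)\to R^\times.
\]
It is multiplicative in direct sums and commutes with extension of $R$. Apply Proposition \ref{prop:det} to $\cG$ and $\cG'=\det\cG\oplus R^{r-1}$. We get $\lambda(\cG)=\lambda(\det\cG)$. Taking for $\cG$ a sum of two sheaves of rank 1, we obtain
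\begin{equation}\label{eq:mult}
\lambda(\cL_1\otimes\cL_2)=\lambda(\cL_1)\lambda(\cL_2).
\end{equation}

Let $A$ be a finite quotient of $\pab(X)$, and let $\cL_A$ be the tautological sheaf of rank 1 over $\Lambda[A]$. For $\gamma\in\pab(S)$, write $x=\lambda(\cL_A)(\gamma)=\sum_ax_a[a]$. Let $\Delta\colon\Lambda[A]\to\Lambda[A\times A]$ be the diagonal map. By \eqref{eq:mult} over $\Lambda[A\times A]$, we have $\Delta(x)=x\otimes x$. Hence the $x_a$ are orthogonal idempotents. Since $\Lambda$ is local and $x$ is a unit, it follows that $x\in A$.

The resulting homomorphisms $\pab(S)\to A$ are compatible as $A$ varies, and we define $\rho_\cF$ as their limit. Every smooth sheaf of rank 1 over $R$ is obtained from some $\cL_A$ by a homomorphism $\Lambda[A]\to R$. This proves \eqref{eq:main}. The sheaves $\cL_A$ also show that $\rho_\cF$ is unique. By uniqueness, for every homomorphism $\Lambda\to\Lambda'$ of finite local rings we have
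\begin{equation}\label{eq:coeff}
\rho_{\cF\otimes_\Lambda\Lambda'}=\rho_\cF.
\end{equation}

Now let $\Lambda=\bQl$. Let $\cF_\cO$ be a ULA model of $\cF$, and let $\mathfrak m$ be the maximal ideal of $\cO$. We put $\rho_\cF=\rho_{\cF_\cO\otimes\cO/\mathfrak m}$. By \eqref{eq:coeff}, we may enlarge $\cO$ so that a given $\cG$ has a smooth model over $\cO$. By \eqref{eq:coeff} again, the two characters in \eqref{eq:main} agree modulo every power of $\mathfrak m$. So they are equal. Uniqueness follows by taking for $\cG$ the characters of finite order.

Finally, $\lambda(\cG)$ is multiplicative in $\cF$ and compatible with base change and proper push-forward. Evaluating it on the sheaves $\cL_A$ gives the corresponding properties of $\rho_\cF$.
\end{proof}

\subsection{Comparison with the characteristic class}

\subsubsection{}\label{sub:pairing}
Let $X$ be proper over $S$, let $A$ be a finite abelian group and let $u\in H^1(X,A)$. Let $Z$ be an $X$-scheme which is finite and flat over $S$. The trace map of \cite[XVII, 6.2.3]{SGA4} defines a class $u(Z)\in H^1(S,A)$, compatibly with base change. If $S=\Spec K$ and $Z$ is a closed point of $X$, then $u(Z)$ is the corestriction of $u|_Z$ multiplied by the inseparable degree of $Z$ over $K$.

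Since $H^1(\mathbb P^1_K,A)=H^1(K,A)$, this construction respects rational equivalence. So a class $c\in\CH_0(X)$ defines a homomorphism $(c,\cdot)\colon\pab(\Spec K)\to\pab(X)$, compatibly with field extensions and proper push-forward. We put $\cL(c)=\cL\circ(c,\cdot)$. The pairing in \ref{sub:conj} restricts to this one on each fiber \cite[2.1.2]{YZ}.

\subsubsection{}\label{sub:HY}
We need the generic constancy of characteristic cycles, due to Hu and Yang \cite[Theorem 1.8]{HY}. Let $S$ be an excellent Noetherian scheme and let $X\to S$ be smooth and separated of pure relative dimension. Let $\cF$ be a constructible complex on $X$ with coefficients in a finite field. Then there are a dominant quasi-finite morphism $S'\to S$ and a $\mathbb Q$-cycle on $T^*(X_{S'}/S')$, with components flat over $S'$, whose fiber at each algebraic geometric point $\bar s$ of $S'$ is $CC(\cF|_{X_{\bar s}})$.

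We also use that $CC$ commutes with extensions of perfect ground fields. This follows from the same property of $SS$ \cite[\S1.4]{Bei16} and from the Milnor formula \cite[Theorem 5.9]{Sai17}.

\begin{proposition}\label{prop:cycle}
Let $X$ be proper over a perfect field $K$ and let $\cF$ be a complex on $X$ as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $X$ is smooth and projective, then $\rho_\cF=(cc(\cF),\cdot)$.
\item In general, $\rho_\cF=(c,\cdot)$ for some $c\in\CH_0(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:coeff} and the construction of $\rho_\cF$, we may assume that $\Lambda$ is a finite field. Every constructible complex is ULA over a field, so $\rho_\cF$ depends only on the class of $\cF$ in the Grothendieck group of $D^b_c(X,\Lambda)$.

This group is generated by extensions by zero of locally constant sheaves on connected locally closed subschemes. These sheaves are given by representations of finite groups. Let $\cO$ be the ring of Witt vectors of $\Lambda$. By the surjectivity of the decomposition map \cite[Theorem 33]{Ser}, the class of $\cF$ is the class of the reduction of a complex of $\cO$-sheaves. Let $\widetilde\cF$ be the associated $\bQl$-complex. Then $\rho_{\widetilde\cF}=\rho_\cF$, and $cc(\widetilde\cF)=cc(\cF)$ if $X$ is smooth. Theorem \ref{thm:known} applied to $\widetilde\cF$ now gives (1) for finite $K$, and (2) in positive characteristic.

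We prove (1) in general. Fix a finite abelian group $A$ and $u\in H^1(X,A)$. We have to show that $u\circ\rho_\cF=u(cc(\cF))$. Choose a zero-cycle $z$ on $X$ and a rational equivalence between $CC(\cF)$ and the pull-back of $z$ to $T^*X$. All these objects are defined over a finitely generated subfield of $K$. So they spread out over an integral regular scheme $S_0$ of finite type over $\mathbb Z[1/\ell]$. After shrinking $S_0$, we obtain:
\begin{itemize}
\item a smooth projective morphism $X_0\to S_0$, a class $u_0\in H^1(X_0,A)$, and a complex $\cF_0$ which is ULA by \cite[Th.~finitude, 2.13]{SGA4h};
\item a cycle $z_0$ on $X_0$ with components finite and flat over $S_0$;
\item a cycle $\mathcal C$ on $T^*(X_0/S_0)$ with components flat over $S_0$, which on each fiber is rationally equivalent to the pull-back of $z_0$.
\end{itemize}
The geometric generic fiber of $\mathcal C$ is the characteristic cycle. Hence $\mathcal C$ agrees with the cycle of \ref{sub:HY} over a dense open subscheme of $S'$. Shrinking $S_0$ again, we may assume that $\mathcal C_s=CC(\cF_0|_{X_{0,s}})$ for every closed point $s$. By the case of finite fields, the classes $u_0\circ\rho_{\cF_0}$ and $u_0(z_0)$ in $H^1(S_0,A)$ agree at every closed point. By the Chebotarev density theorem they are equal. Pulling back to $K$ proves (1).

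It remains to prove (2) in characteristic $0$. Use Chow's lemma, resolution of singularities and Noetherian induction. They show that the Grothendieck group of $X$ is generated by the classes of $h_*\cF'$, for morphisms $h\colon X'\to X$ with $X'$ smooth and projective. By (1), we have $\rho_{h_*\cF'}=(h_*cc(\cF'),\cdot)$.
\end{proof}

\subsection{Regular bases}

\subsubsection{}\label{sub:generic}
We return to the situation of \ref{sub:conj}. The Galois group of $K$ surjects onto $\pi_1(S)$. So $z\in\CH^n(X)$ is a twisting class if and only if \eqref{eq:conj} holds over $K$, for all $\cG$ on $X$. We may even check this over the perfection $K^{\rm perf}$, since that extension does not change \'etale sites. Note also that the restriction $\CH^n(X)\to\CH_0(X_K)$ is surjective.

\begin{proof}[Proof of Theorem \ref{thm:conj}{\rm(1)} and {\rm(2)}]
Part (1) follows from \ref{sub:generic} and Proposition \ref{prop:cycle}.

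For (2), let $c$ be the class given by Proposition \ref{prop:cycle} over $K^{\rm perf}$. It comes from a class $c'\in\CH_0(X_{K'})$, where $K'/K$ is purely inseparable of finite degree $q$. For large $a$ we have $K'\subseteq K^{1/p^a}$. The base change of $X$ by the $a$-th power of Frobenius has generic fiber $X\otimes_KK^{1/p^a}$. So the first claim follows from \ref{sub:generic}.

Let $c''\in\CH_0(X_K)$ be the push-forward of $c'$. Its pull-back to $K'$ is $qc'$. If $\Lambda$ has no primitive $p$-th root of unity, then $\Lambda^\times$ is finite of order prime to $p$. Choose an integer $q'$ which is inverse to $q$ modulo this order. Then every lift of $q'c''$ to $\CH^n(X)$ is a twisting class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trans}]
The transversality implies that $\cF$ is ULA over $S$. By \ref{sub:generic}, we may shrink $S$. So we may assume that every irreducible component of $SS(\cF)$ is flat over $S$.

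Let $\mathcal C$ be the push-forward of $(-1)^{\dim S}CC(\cF)$ by $T^*X\to T^*(X/S)$. By \cite[Proposition 2.4.2]{YZ}, it restricts to the characteristic cycle on each algebraic geometric fiber, in particular on the generic one. By definition, $cc_{X/S}(\cF)$ is the intersection of $\mathcal C$ with the zero section. Hence it restricts to $cc(\cF|_{X_{K^{\rm perf}}})$. We conclude by Proposition \ref{prop:cycle}(1).
\end{proof}

\subsection{Counterexamples}

In the first two examples, $\Lambda$ is a field with a primitive $p$-th root of unity. In both, the two sides of \eqref{eq:conj} differ at the generic point. So they also differ in the Grothendieck group of $S$.

\begin{example}\label{ex:SB}
Let $S=\Spec\mathbb F_p[s^{\pm1}]$. Let $\mathcal A$ be the cyclic Azumaya algebra of degree $p$ on $S$ defined by the extension $\mathbb F_{p^p}/\mathbb F_p$ and the unit $s$. Let $f\colon X\to S$ be its Severi--Brauer scheme. It is smooth and projective of relative dimension $p-1$.

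The element $s$ is not a norm from $\mathbb F_{p^p}(s)$, since its valuation at $0$ is prime to $p$. So $\mathcal A_K$ is a division algebra, and every zero-cycle on $X_K$ has degree divisible by $p$. On the other hand, $\mathcal A$ splits over $S'=\Spec\mathbb F_p[s^{\pm1/p}]$, where $s$ is the norm of $s^{1/p}$. So there is an $S$-morphism $\sigma\colon S'\to X$. Put $\cF=\sigma_*\Lambda$. This sheaf is ULA over $S$, because $S'\to S$ is a finite universal homeomorphism.

Let $\chi$ be a character of order $p$ of $\pi_1(S)$, and put $\cG=f^*\chi$. Then $Rf_*\cF=\Lambda$ and $Rf_*(\cF\otimes\cG)=\chi$. But for every $z\in\CH^{p-1}(X)$ we have
\[
\det\cG(z)=\chi^{\deg(z|_{X_K})}=1.
\]
So $\cF$ has no twisting class. This proves Theorem \ref{thm:conj}(3).
\end{example}

\begin{example}\label{ex:elliptic}
Existence also fails for relative curves with a section. Let $k$ be an algebraically closed field of characteristic $p$, and let $E$ be an elliptic curve over $k$ whose $j$-invariant is transcendental over $\mathbb F_p$. Then $E$ is ordinary and $\mathrm{End}(E)=\mathbb Z$. For $m\ge1$, let $\phi\colon E\to S=E^{(p^m)}$ be the $m$-th relative Frobenius. Let $f\colon X=E\times S\to S$ be the projection, and let $\cF$ be the constant sheaf on the graph of $\phi$. As above, $\cF$ is ULA over $S$ and $Rf_*\cF=\Lambda$.

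Let $\cL$ be a character of order $p$ of $\pi_1(E)$, and let $\cG$ be its pull-back to $X$. Then $\phi^*Rf_*(\cF\otimes\cG)=\cL$. A class $z\in\CH^1(X)$ restricts on $E_K$ to $[u]+b[0]$, for a morphism $u\colon S\to E$ and an integer $b$. Hence $\det\cG(z)=u^*\cL$. Up to a translation, $u\circ\phi$ is multiplication by an integer $N$. Its differential vanishes, so $p$ divides $N$. Thus $\phi^*\det\cG(z)=\cL^{\otimes N}$ is trivial, and $z$ is not a twisting class.

For $a<m$, the base change of this example by the $a$-th power of Frobenius is the same example with $m$ replaced by $m-a$. So the power of Frobenius needed in Theorem \ref{thm:conj}(2) is at least $m$, although $n=1$.
\end{example}

\begin{example}
Let $S=\mathbb P^1_{\mathbb F_p}$, $X=\mathbb P^1_S$ and $\cF=\Lambda$. A twisting class exists by Corollary \ref{cor:trans}. The class of a closed fiber is non-zero in $\CH^1(X)$ and restricts to zero on $X_K$. By \ref{sub:generic}, adding it to a twisting class gives another twisting class. This proves Theorem \ref{thm:conj}(4).
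\end{example}

\end{document}
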